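\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Eh}{\mathcal E^{(h)}}
\newcommand{\B}{\mathcal B}
\newcommand{\Pl}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Ha}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\supp}{supp}

\title[Biphase rods with free dislocations]{Derivation of a bending theory with plastic hinges for biphase rods with free dislocations}
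\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive rod theories for a two-phase crystal whose dislocations are unknowns of the problem. The starting point is three-dimensional nonlinear elasticity with mixed growth. Burgers vectors lie in a lattice of spacing $b$, and nothing else is assumed about the dislocations. When $b$ is comparable to the square of the thickness $h$, the $\Gamma$-limit is Kirchhoff's bending--torsion energy plus a sum over hinges, at which the frame of the rod jumps. No diffuse plastic curvature survives, and a hinge of small angle $\theta$ has an energy of order $\theta|\log\theta|$. When $b\ll h^2$ only the hinges remain. When $b=h$ we compute the second term in the expansion of the energy: it is Kirchhoff's energy, with a compact set of admissible kinks at the interface.
\end{abstract}

\maketitle

\section{Introduction}

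This paper is concerned with a thin crystalline rod made of two phases that meet on a cross-section. We ask how such a rod responds to bending and twisting when it is free to create dislocations anywhere. We answer by deriving one-dimensional energies from three-dimensional nonlinear elasticity.

The question comes from the study of nanowire heterostructures. M\"uller and Palombaro \cite{MP} proved that dislocations at the interface lower the energy of a sufficiently thick wire. They then fixed one dislocation line and, extending \cite{MM07}, computed the $\Gamma$-limit of the energy for vanishing thickness; an atomistic version is given in \cite{LPS}. These limits are constant on their domains. They record the price of the interface, but they see neither bending nor torsion, and the dislocations are data. The bending--torsion theory of \cite{MM03}, on the other hand, admits no dislocations.

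Yet it has long been observed \cite{Cahn} that a bent crystal collects dislocations into walls, across which the lattice turns abruptly. The energy of such walls was predicted by Read and Shockley \cite{RS}. It was derived in two dimensions by Lauteri and Luckhaus \cite{LL} and by Fortuna, Garroni and Spadaro \cite{FGS}; see also \cite{ST}, and \cite{FPP,CS} for interfaces between two phases. The three-dimensional line-tension limits of \cite{CGO,CGM} require dilute dislocations and do not cover walls. Rods with cracks and kinks have been obtained from atomistic models of fracture \cite{SZ}. We know of no derivation of a bending theory in which dislocations are among the unknowns.

Let us describe the model. The reference configuration is $\Omega_h:=(-L,L)\times hS$, where $S\subset\R^2$ is a bounded convex open set containing the origin. Burgers vectors belong to $b\Lambda$, where $\Lambda\subset\R^3$ is a fixed Bravais lattice and $b=b_h>0$ is the atomic spacing. A deformation that jumps by elements of $b\Lambda$ becomes a Sobolev map once its values are read modulo $b\Lambda$. We therefore admit all
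\[
y\in W^{1,p}(\Omega_h;\T_b),\qquad \T_b:=\R^3/b\Lambda,\qquad 1<p<2.
\]
This means that $e^{2\pi i\,\xi\cdot y/b}\in W^{1,p}$ for every $\xi$ in the dual lattice of $\Lambda$. The field $\nabla y$, defined by the chain rule, is the elastic strain, and $\curl\nabla y$ is the dislocation density. We make no assumption on the number, length, shape, position or mutual distance of the dislocation lines, and we add no core energy. As in \cite{MP}, Burgers vectors are measured in the target space. The energy is
\[
\Eh(y):=\frac1{h^2}\int_{\Omega_h}W(z,\nabla y)\,dz,\qquad
W(z,\cdot)=\begin{cases}W_1&\text{if }z_1<0,\\ W_2&\text{if }z_1>0.\end{cases}
\]
Let $H_1=I$, and let $H_2=H$ be a diagonal matrix with positive entries. Put $g_p(t):=t^2\wedge t^p$. For $j=1,2$ we assume:
\begin{itemize}
\item[(i)] $W_j$ is continuous, and $W_j(RA)=W_j(A)$ for all $A$ and all $R\in SO(3)$;
\item[(ii)] $C^{-1}g_p(\dist(A,SO(3)H_j))\le W_j(A)\le Cg_p(\dist(A,SO(3)H_j))$;
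\item[(iii)] $W_j$ is of class $C^2$ near $H_j$.
\end{itemize}
Conditions (i) and (ii) are equivalent to those of \cite{MP}. Let $\mathcal Q_j(Z):=\frac12D^2W_j(H_j)[Z,Z]$. Kirchhoff's form is the positive definite quadratic form defined on skew-symmetric matrices by
\begin{equation}\label{Q}
Q_j(\kappa):=\min_{c\in\R^3,\ \psi\in H^1(S;\R^3)}\int_S\mathcal Q_j\big(c+\kappa H_j(0,x')\,\big|\,\partial_2\psi\,\big|\,\partial_3\psi\big)\,dx'.
\end{equation}
On the fixed domain $\Omega:=(-L,L)\times S$ we set $F_h(t,x'):=\nabla y_h(t,hx')$. We write $y_h\to R$ if $R:(-L,L)\to SO(3)$ and $F_h$ converges in $L^p(\Omega)$ to the field equal to $R(t)$ for $t<0$ and to $R(t)H$ for $t>0$. All $\Gamma$-limits refer to this convergence.

Bending with curvature of order one costs an energy of order $h^2$, while a wall of dislocations across the rod costs an energy of order $b$. The two mechanisms compete when $b\sim h^2$. For a wire ten microns long this is a thickness of some tens of nanometres. In Theorem \ref{main} we prove that, if $h^2/b\to\beta\in(0,\infty]$, then $b^{-1}\Eh$ is equicoercive and $\Gamma$-converges to
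\begin{equation}\label{limit}
\beta\,\B(R)+\Pl(R),\qquad R\in SBV((-L,L);SO(3)),
\end{equation}
with the convention $\infty\cdot0=0$. Here
\begin{align*}
\B(R)&:=\int_{-L}^0Q_1(R^TR')\,dt+\int_0^LQ_2(R^TR')\,dt,\\
\Pl(R)&:=\sigma_0(R(0^-),R(0^+))+\sum_{t<0}\sigma_1(R(t^-),R(t^+))+\sum_{t>0}\sigma_2(R(t^-),R(t^+)).
\end{align*}
The hinge energies $\sigma_j$ are given by the cell formulas \eqref{phi} and \eqref{sigma}. For $j=1,2$, $\sigma_j(R^-,R^+)$ is comparable to $\theta\log(e+1/\theta)$, where $\theta=|R^+-R^-|$. Thus all plastic rotation takes place at hinges, and the bending moduli are those of the perfect crystal. Moreover the misfit, which at an incompatible coherent interface costs an energy of order $h$, is relaxed by dislocations to order $b$.

In Theorem \ref{atomic} we return to the scaling $b=h$ of \cite{MP}, where the leading term of the energy is a constant $h\gamma$. We show that $h^{-2}(\Eh-h\gamma)$ $\Gamma$-converges to $\B$. Now no hinge can form away from the interface, and $(R(0^-),R(0^+))$ must belong to a compact set of optimal kinks. For a single phase the limit is Kirchhoff's energy throughout the range $h^2\ll b\le h$ (Remark \ref{single}). For two phases we do not treat the range $h^2\ll b\ll h$.

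The main tool is Theorem \ref{logrig}, which splits the variation of the lattice orientation into an elastic and a plastic part. Its proof uses a test field that avoids the dislocations, together with a choice among many scales. Both ideas appear, in the plane, in \cite{LL}. Here the test field is an average over straight lines, and it is estimated through the smoothing property of the X-ray transform. The dislocations are located by a Korn--Poincar\'e inequality for torus-valued maps. Section \ref{sec:hinge} follows the general scheme of \cite{FGS}, with the projection method of \cite{HKL} as the means of joining two configurations.

\section{Preliminary results}

The constants $c,C>0$ never depend on $h$, on $\e$ or on the deformation. We denote by $\rho$ a standard mollifier supported in $B_1$, and put $\rho_r:=r^{-3}\rho(\cdot/r)$. We mostly work with
\[
u(x):=y(hx)/h\in\T_\e,\qquad \e:=b/h,\qquad E(u,U):=\int_UW(x,\nabla u)\,dx.
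\]
Then $\Eh(y)=hE(u,(-L/h,L/h)\times S)$. Maps into $\R^3$ are identified with their projections onto $\T_\e$, and $|z|\le C\e$ denotes the distance of $z\in\T_\e$ from $0$. We set
\[
q:=\min\{p,\tfrac43\},\qquad g:=g_q,\qquad \omega(t):=t\log(e+1/t),\qquad \vartheta(t):=\frac{t}{\log(e+1/t)}.
\]
The functions $\omega$ and $\vartheta$ are increasing, $\omega$ is subadditive, and $\omega(\vartheta(t))\le Ct$. The function $g$ is comparable to a convex function. Results stated for $W_1$ also hold for $W_2$, by the change of variables $x\mapsto Hx$.

We recall the rigidity and truncation theorems of \cite{FJM}, together with the variants in \cite{CDM} and \cite[Proposition 2.3]{MP}.

\begin{theorem}\label{known}
Let $U\subset\R^3$ be a bounded Lipschitz domain and let $1<r\le2$. For every $w\in W^{1,r}(U;\R^3)$ there are $R,R'\in SO(3)$ such that
\[
\int_U|\nabla w-R|^r\le C\int_U\dist^r(\nabla w,SO(3)),\qquad
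\int_Ug_r(|\nabla w-R'|)\le C\int_Ug_r(\dist(\nabla w,SO(3))).
\]
For every $w\in W^{1,r}(U;\R^n)$ and every $t>0$ there is a $Ct$-Lipschitz map $\tilde w$ with
\[
|\{w\ne\tilde w\}|\le Ct^{-r}\int_{\{|\nabla w|>t\}}|\nabla w|^r.
\]
The constants do not change when $U$ is dilated.
\end{theorem}

The first consequence is that dislocations can be removed from a region of small size or of small energy.

\begin{lemma}\label{trunc}
Let $U$ be obtained from a fixed bounded convex domain by a dilation and a translation, and let $u\in W^{1,p}(U;\T_\e)$. If $\min\{|U|,E(u,U)\}\le c\e^3$, there is a $C$-Lipschitz map $w:U\to\R^3$ such that
\[
|\{u\neq w\}|+\int_U|\nabla u-\nabla w|^p\le CE(u,U).
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be a basis of the dual lattice, and put $\zeta_k:=\e e^{2\pi i\xi_k\cdot u/\e}$. Truncate $\zeta$ at a level so large that $|\nabla u|^p\le CW$ above it. We obtain a $C$-Lipschitz map $\tilde\zeta$ that differs from $\zeta$ on a set $X$ with $|X|\le CE(u,U)$. If $|X|=|U|$, take $w=0$. Otherwise every point of $U$ is within distance $C|X|^{1/3}$ of $U\setminus X$, so $|\tilde\zeta_k|\ge\e/2$ when $c$ is small. We then define $2\pi\xi_k\cdot w/\e$ as a continuous argument of $\tilde\zeta_k$. In both cases $\int_U|\nabla u-\nabla w|^p\le C(|X|+E(u,U))$.
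\end{proof}

The next lemma is a version of the rigidity estimates for incompatible fields in \cite{MSZ,CG}.

\begin{lemma}\label{basic}
Let $U'\Subset U$ be bounded convex domains, let $0<\e\le1$ and $u\in W^{1,p}(U;\T_\e)$, and put $E:=E(u,U)$. For every sufficiently small $c$, the field $F:=\nabla u*\rho_{c\e}$ satisfies
\begin{equation}\label{mass}
\int_{U'}|\curl F|\le C(c)\,E/\e .
\end{equation}
If $W=W_1$ in $U$, there is $R\in SO(3)$ such that
\begin{equation}\label{rig}
\|\nabla u-R\|_{L^q(U')}\le C\big(\sqrt E+E/\e\big),\qquad
\int_{U'}g(|\nabla u-R|)\le C\big(E+(E/\e)^q\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{trunc} in $B=B_{2c\e}(x)$. By H\"older's inequality, $\int_B|\nabla u-\nabla w|\le CE(u,B)$. Hence $|\curl F(x)|\le C\e^{-4}E(u,B)$, and \eqref{mass} follows by integration.

The estimates \eqref{rig} are trivial if $E\ge\e$, so let $E\le\e$. Theorem \ref{known}, applied to $w$, gives a rotation $R_B$ with $\int_Bg(|\nabla u-R_B|)\le CE(u,B)$. By Jensen's inequality and a covering argument, $\int_{U'}g(|\nabla u-F|)\le CE$. The homotopy operator of \cite{IL} gives a decomposition $F=\nabla v+Y$ in $U'$, with
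\[
|Y(x)|\le C\int_{U'}\frac{|\curl F(x')|}{|x-x'|^2}\,dx'.
\]
Since $q<3/2$, we get $\|Y\|_{L^q}\le CE/\e$. Now
\[
\dist(\nabla v,SO(3))\le\dist(\nabla u,SO(3))+|\nabla u-F|+|Y|.
\]
Thus Theorem \ref{known} yields the two estimates in \eqref{rig}, with rotations $R$ and $R'$. Together they imply $|R-R'|^2\le C(E+(E/\e)^q)$, so $R$ serves for both.
\end{proof}

The following cut-off lemma is the device of Hardt, Kinderlehrer and Lin \cite{HKL}.

\begin{lemma}\label{cutoff}
Let $U$ be bounded and open, let $z\in W^{1,p}(U;\T_\e)$, and let $\varphi:U\to[0,1]$ be Lipschitz. There is $\tilde z\in W^{1,p}(U;\T_\e)$, equal to $z$ on $\{\varphi=1\}$ and to $0$ on $\{\varphi=0\}$, such that
\[
\int_{\{0<\varphi<1\}}g_p(|\nabla\tilde z|)\le C\int_{\{0<\varphi<1\}}\tilde g\big(|\nabla z|+|z||\nabla\varphi|\big),\qquad \tilde g(t):=t\omega(t)\wedge t^p .
\]
\end{lemma}

\begin{proof}
For $k=1,2,3$ let $\zeta:=\varphi\,e^{2\pi i\xi_k\cdot z/\e}+1-\varphi$. Then $\e|\nabla\zeta|\le C(|\nabla z|+|z||\nabla\varphi|)$. For $|a|<1/2$ let $P_a$ be the radial projection from $a$ onto the unit circle. We have $|\nabla P_a(\zeta)|\le C|\nabla\zeta|/|\zeta-a|$ and, because $p<2$,
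\[
\int_{\{|a|<1/2\}}g_p\big(t/|\zeta-a|\big)\,da\le C\tilde g(t).
\]
By Fubini's theorem we can choose $a$ so that $P_a(\zeta)\in W^{1,p}$ and the required bound holds. We define $\tilde z$ by $e^{2\pi i\xi_k\cdot\tilde z/\e}=P_a(\zeta)$.
\end{proof}

\begin{lemma}\label{glue}
Let $V',V,V''$ be bounded open sets such that $V$ contains the $d$-neighbourhood of $V'$. Let $u$ and $v$ be $\T_\e$-valued $W^{1,p}$ maps on $V$ and $V''$, and let $1\le N\le d/\e$. There is a map $w$ on $V'\cup V''$, equal to $u$ in $V'$ and to $v$ in $V''\setminus V$, such that
\[
E(w,V'\cup V'')\le E(u,V)+E(v,V'')+\frac{CN\e}{d}\int_{V\cap V''}\big(W(x,\nabla v)+|\nabla u-\nabla v|^p+N^{-p}\big).
\]
It coincides with $u$ or with $v$ outside a set of measure at most $N^p$ times the last term.
\end{lemma}

\begin{proof}
Among the layers $\{kN\e<\dist(\cdot,V')<(k+1)N\e\}\cap V''$ with $0\le k\le d/(N\e)-1$, choose one on which the last integrand has the smallest integral. Let $\varphi$ pass from $1$ to $0$ inside this layer, with $|\nabla\varphi|\le C/(N\e)$. Apply Lemma \ref{cutoff} to $z=u-v$ and set $w:=v+\tilde z$ in the layer. By (ii), $W(x,\nabla w)\le C(W(x,\nabla v)+g_p(|\nabla\tilde z|))$ there.
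\end{proof}

\section{Elastic and plastic rotation of the lattice}

The aim of this section is to improve the term $E/\e$ in \eqref{rig} by a logarithm. We begin with a Korn--Poincar\'e inequality for maps into a torus. The point is that for $\xi$ in the dual lattice the phase $\xi\cdot v$ is well defined modulo $1$, and its derivative in the direction $\xi$ involves only $\sym\nabla v$.

\begin{lemma}\label{korn}
There are $K\ge10$ and $C,\delta_0>0$ with the following property. Let $\Lambda'$ be a rotated copy of $\Lambda$, let $0<\delta\le\delta_0$, and let $v\in W^{1,1}(B_K;\R^3/\Lambda')$ satisfy
\[
|\sym\nabla v|\le\delta+f,\qquad f\ge0,\qquad \eta:=\delta^{-1}\|f\|_{L^1(B_K)}\le\delta .
\]
Then there are an affine map $a$ and a measurable lifting $w:B_{10}\to\R^3$ of $v$ such that
\begin{equation}\label{k1}
|w-a|\le C,\qquad |\{|w-a|>C\delta\}|\le C\eta .
\end{equation}
Moreover $\bar w:=w*\rho$ satisfies, in $B_9$,
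\begin{equation}\label{k2}
|\sym(\nabla\bar w-\nabla v*\rho)|\le C\eta,\qquad |\nabla\bar w|+|\nabla^2\bar w|\le C\big(\|\nabla v\|_{L^1(B_K)}+\eta\big).
\end{equation}
\end{lemma}

\begin{proof}
Replace $v(x)$ by $M^Tv(Mx)$, where the columns of $M$ are a basis of the dual lattice. In this way we may assume $\Lambda'=\Z^3$, and the conclusion is needed on a fixed bounded set. The relations below hold on cubes that shrink by a bounded amount at each step, and this determines $K$.

Let $\Delta_j^t$ be the difference operator with step $te_j$, $t\in[0,1]$. For an $\R/\Z$-valued function $A$, write $A\approx0$ if $|A|\le C\delta+Y$ with $\|Y\|_{L^1}\le C\|f\|_{L^1}$, uniformly in the steps. This implies $\|A\|_{L^1}\le C\delta$.

\emph{Step 1: second differences.} Integration along segments in the directions $e_i$ and $e_i+e_j$ gives
\[
\Delta_i^tv_i\approx0,\qquad \Delta_j^tv_i+\Delta_i^tv_j\approx0 .
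\]
Taking one more difference, we find for all $i,j$
\begin{equation}\label{second}
\Delta_j^s\Delta_j^tv_i\approx0,\qquad \Delta_i^s\Delta_j^tv_i\approx0 .
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$ put $X_i:=\Delta_j^t\Delta_k^tv_i$. The sum of any two of the $X_i$ is $\approx0$, so that $2X_i\approx0$.

\emph{Step 2: $v$ is close to an affine map in $L^1$.} We use two observations. First, suppose that $A$ depends continuously in $L^1$ on the steps, vanishes when they vanish, and has all first differences of order $\delta$ in $L^1$. Then $\|A-\alpha\|_{L^1}\le C\delta$, where $2\pi\alpha$ is the continuous argument, starting from $0$, of the mean of $e^{2\pi iA}$. By continuity, approximate identities for $\alpha$ modulo $1$ also hold in $\R$.

Second, if $\alpha$ is continuous on $[0,1]$ and additive up to $O(\delta)$, then $\alpha(t)=t\alpha(1)+O(\delta)$. Indeed $\tilde\alpha(t):=\alpha(t)-t\alpha(1)$ satisfies $\tilde\alpha(1-t)=-\tilde\alpha(t)+O(\delta)$ and $\tilde\alpha(2t)=2\tilde\alpha(t)+O(\delta)$. Hence $2\max|\tilde\alpha|\le\max|\tilde\alpha|+C\delta$.

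By \eqref{second}, the first observation applies to $A=\Delta_j^s\Delta_k^tv_i$ with $i,j,k$ distinct. The function $\alpha(s,t)$ is additive up to $O(\delta)$ in each variable, so it equals $st\,\alpha(1,1)+O(\delta)$. Since $2X_i\approx0$, we have $\alpha(1,1)=O(\delta)$. Thus all second differences of $v$ are of order $\delta$ in $L^1$. Both observations now apply to $A=\Delta_j^tv_i$, and give $\|\Delta_j^tv_i-ta_{ij}\|_{L^1}\le C\delta$ for some real $a_{ij}$. By Step 1, $|a_{ij}+a_{ji}|\le C\delta$. So there is an affine map $a$ such that $|\sym\nabla a|\le C\delta$ and $z:=v-a$ satisfies $\|z\|_{L^1}\le C\delta$.

\emph{Step 3: the lifting.} Averaging the relation $\Delta_j^s\Delta_j^tz\approx0$ over $s$ and $t$ gives
\[
|z(x)|\le3\int_0^2|z(x+te_j)|\,dt+C\delta+Y(x),\qquad \|Y\|_{L^1}\le C\|f\|_{L^1}.
\]
Using this for $j=1,2,3$ in succession, we obtain $z\approx0$. Hence $X:=\{|z|>C\delta\}$ has measure at most $C\eta$. Let $w-a$ be the lifting of $z$ with values in $[-\frac12,\frac12)^3$. Then \eqref{k1} holds.

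Let $\chi$ be smooth and $1$-periodic, with $\chi(t)=t$ for $|t|\le1/4$. Let $\xi=e_i$ or $\xi=e_i+e_j$. Outside $X$ we have $\xi\cdot(w-a)=\chi(\xi\cdot z)$ and $\chi'(\xi\cdot z)=1$. Therefore, as distributions,
\begin{equation}\label{lift}
\nabla(\xi\cdot w)=\xi^T\nabla v+(\chi'(\xi\cdot z)-1)\,\xi^T(\nabla v-\nabla a)+\nabla\big(O(\one_X)\big).
\end{equation}
After multiplication by $\xi$, the middle term is at most $C\one_X(1+f)$. Mollifying, we get the first estimate in \eqref{k2}. Since $\nabla\bar w-\nabla a$ is bounded, \eqref{lift} also gives $|\nabla a|\le C(1+\|\nabla v\|_{L^1})+C\eta|\nabla a|$. The last term can be absorbed, and the second estimate in \eqref{k2} then follows from \eqref{lift}.
\end{proof}

\begin{theorem}\label{logrig}
Let $U$ be a bounded convex domain in which $W=W_1$, and let $\varphi\in C_c^\infty(U)$ have integral zero. For all $0<\e\le1$ and all $u\in W^{1,p}(U;\T_\e)$, with $E:=E(u,U)$,
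\[
\Big|\int_U\varphi\,\nabla u\Big|\le C\big(\sqrt E+\vartheta(E/\e)\big).
\]
\end{theorem}

\begin{proof}
Since $\varphi$ is the divergence of a smooth field with compact support in $U$, we may take $\varphi=\partial_k\psi$ with $\psi\in C_c^\infty(U)$. Put $m:=E/\e$ and $\lambda:=\log(1/m)$. By \eqref{rig} we may assume $\e\le m\le m_0$, with $m_0$ as small as we wish. We fix a small $\delta\le\delta_0$ depending only on $\Lambda$; it is specified in Step 2.

\emph{Step 1: choice of a scale.} The gradient of a smooth field $P$ of rotations is determined by its curl: $\partial_jP=\mathcal N_j(P)\curl P$, with linear maps $\mathcal N_j(P)$ that depend smoothly on $P$ (Nye's formula \cite{Nye}). Let $\Pi$ be the nearest point projection onto $SO(3)$. Let $F$ be a smooth field with values near $SO(3)$, and write $\curl\Pi(F)=\curl F+\curl(\Pi(F)-F)$. The product rule gives
\begin{equation}\label{nye}
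\partial_j\Pi(F)=\sum_l\partial_l\big(\mathcal T_{jl}(F)\big)+O\big(|\curl F|+|\nabla F|\dist(F,SO(3))\big).
\end{equation}
Here $\mathcal T$ is a fixed smooth function that vanishes on $SO(3)$, and we may take it with compact support. Put $T:=\mathcal T(\nabla u)$ and $d:=\dist(\nabla u,SO(3))$. Then $\|T\|_{L^2}^2\le CE$.

Let $s$ range over the powers of $2$ in $[m^{1/2},m^{1/4}]$, and put $r:=\e/s\le m^{1/2}$. There are at least $c\lambda$ such values of $s$, and the sum over them of the left-hand side of \eqref{scale} is at most $CE$. Hence we can fix $s$ so that
\begin{equation}\label{scale}
s\int_{\{d>\delta s\}}d\,dx+\int_{\R^3}\frac{r|\xi|}{1+r^2|\xi|^2}\,|\widehat{\psi T}(\xi)|^2\,d\xi\le\frac{CE}{\lambda}.
\end{equation}

\emph{Step 2: an almost compatible field outside a few balls.} Let $x_i$ be the points of $r\Z^3$ within distance $2r$ of $\supp\psi$. Put $B_i:=B_{Kr}(x_i)$ and $m_i:=E(u,B_{2Kr}(x_i))/(\e r^2)$, so that $\sum r^2m_i\le Cm$. Lemma \ref{basic}, rescaled, gives rotations $R_i$ with
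\[
\alpha_i:=\fint_{B_i}|\nabla u-R_i|\le C(\sqrt{sm_i}+m_i),\qquad \fint_{B_i}g(|\nabla u-R_i|)\le C(sm_i+m_i^q).
\]
Let $\eta_i$ be the mean over $B_i$ of $g(|\nabla u-R_i|)+d\,\one_{\{d>\delta s\}}$. By \eqref{scale}, and since $E=mrs$,
\begin{equation}\label{sum}
\sum_{m_i\le\lambda s}r^2\eta_i\le Cm\big(s+(\lambda s)^{q-1}+\lambda^{-1}\big)\le\frac{Cm}\lambda .
\end{equation}
The map $v_i(x):=\e^{-1}R_i^T(u(x_i+rx)-rR_ix)$ takes values in $\R^3/R_i^T\Lambda$, and its gradient is $(R_i^T\nabla u-I)/s$. Since $|\sym(R_i^T\nabla u)-I|\le d+Cg(|\nabla u-R_i|)$, we have $|\sym\nabla v_i|\le\delta+f_i$ with $\|f_i\|_{L^1}\le C\eta_i/s$. Call $i$ \emph{good} if $m_i\le\lambda s$ and $\eta_i\le cs$, where $c$ is so small that Lemma \ref{korn} applies to $v_i$. By \eqref{sum}, the number $n$ of the remaining, \emph{bad}, indices satisfies
\begin{equation}\label{count}
nr^2\le\frac{Cm}{\lambda s}\le Cm^{1/2},\qquad nr\le\frac{Cm}{\lambda\e}.
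\end{equation}

For good $i$, Lemma \ref{korn} gives a lifting $w_i$ of $u$ in $B_{10r}(x_i)$ and an affine map $a_i$ close to it. Put $F_i:=\nabla(w_i*\rho_r)$. Jensen's inequality gives $\alpha_i^2\le C\eta_i$. So, by \eqref{k2}, in $B_{9r}(x_i)$
\begin{equation}\label{Fi}
|F_i-R_i|+r|\nabla F_i|\le C(\alpha_i+\eta_i)\le C\sqrt{\eta_i},\qquad
\big|\sym\big(R_i^T(F_i-\nabla u*\rho_r)\big)\big|\le C\eta_i .
\end{equation}
We claim that, for good $i$ and $j$,
\begin{equation}\label{overlap}
|F_i-F_j|\le C(\eta_i+\eta_j)\qquad\text{in }B_{2r}(x_i)\cap B_{2r}(x_j).
\end{equation}
By \eqref{k1}, the affine map $(a_i-a_j)/\e$ is within $C\delta$ of $\Lambda$ on all of $B_{3r}(x_i)$ except a fraction $C\delta$, with $C$ independent of $\delta$. Suppose that its oscillation on this ball exceeded half the minimal distance in $\Lambda$. Then the chords of length at least $3r$ in the direction of maximal stretching would be mapped onto segments of length at least $c$. Only a fraction $C\delta$ of such a segment lies within $C\delta$ of $\Lambda$, which is a contradiction for small $\delta$. Hence $w_i-w_j$ equals one lattice vector outside a set of measure $Cr^3(\eta_i+\eta_j)/s$, and is within $C\e$ of this vector everywhere in the ball. This proves \eqref{overlap}.

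Let $Z$ be the union of the closed balls $\overline B_{2r}(x_i)$ with bad $i$. Let $\{\chi_i\}$ be a partition of unity near $\supp\psi$, subordinate to the balls $B_{2r}(x_i)$, with $|\nabla\chi_i|\le C/r$. Near $\supp\psi$ and outside $Z$, set
\[
F:=\sum_{i\text{ good}}\chi_iF_i,\qquad \eta:=\sum_{i\text{ good}}\eta_i\one_{B_{2r}(x_i)} .
\]
By \eqref{Fi} and \eqref{overlap}, $r|\curl F|\le C\eta$ and $\dist(F,SO(3))+r|\nabla F|\le C\sqrt\eta$. Next, $\mathcal T(A)=D\mathcal T(R_i)(A-R_i)+O(g(|A-R_i|))$ for all $A$, and the linear term depends only on $\sym(R_i^TA)$. With \eqref{nye} and \eqref{sum} we obtain
\begin{equation}\label{eqn}
\partial_j\Pi(F)=\sum_l\partial_l\big(\mathcal T_{jl}(F)\big)+O(\eta/r),\qquad \mathcal T(F)=T*\rho_r+O(\eta),\qquad \int\frac\eta r\le\frac{Cm}\lambda .
\end{equation}
Moreover
\begin{equation}\label{close}
\int_{\supp\psi\setminus Z}|\Pi(F)-\nabla u|\le C\sum_{i\text{ good}}r^3(\alpha_i+\eta_i)\le C(\sqrt E+rm).
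\end{equation}

\emph{Step 3: a test field that avoids $Z$.} For $\tau\in\mathbb S^2$ let $\theta_\tau(x)\in[0,1]$ be a $C/r$-Lipschitz function of the distance from the line $x+\R\tau$ to the set of bad centres. We take it equal to $1$ when this distance is at most $3r$, and to $0$ when it is at least $4r$. Define
\[
\Psi(x):=3\fint_{\mathbb S^2}\tau\,\tau_k\,(1-\theta_\tau(x))\,d\tau .
\]
Since $\tau\cdot\nabla\theta_\tau=0$, the field $\Psi$ is divergence free. It vanishes near $Z$, and
\[
|\Psi|+r|\nabla\Psi|\le C,\qquad \int_U|\Psi-e_k|\le Cnr^2 .
\]
As a function on the plane $\tau^\perp$, $\theta_\tau$ satisfies $\int(\theta_\tau^2+r^2|\nabla\theta_\tau|^2)\le Cnr^2$. Let $f$ be smooth with compact support. The Fourier transform of its integral along the direction $\tau$ is the restriction of $\hat f$ to $\tau^\perp$. Hence
\[
\Big|\int_{\R^3}f\,\nabla\theta_\tau\Big|^2\le Cnr^2\int_{\tau^\perp}\frac{|\xi|^2}{1+r^2|\xi|^2}|\hat f|^2\,d\Ha^2(\xi).
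\]
Averaging an integral over $\tau^\perp$ with respect to $\tau$ produces the measure $d\xi/(2|\xi|)$ on $\R^3$. Therefore
\begin{equation}\label{xray}
\Big|\int_{\R^3}f\,\nabla\Psi\Big|^2\le Cnr\int_{\R^3}\frac{r|\xi|}{1+r^2|\xi|^2}|\hat f|^2\,d\xi .
\end{equation}

\emph{Step 4: conclusion.} Multiply the first equation in \eqref{eqn} by $\psi\Psi_j$, sum over $j$ and integrate by parts. The terms that contain both $\nabla\psi$ and $T$ are at most $C\sqrt E$. So is the error made by replacing $\psi\,(T*\rho_r)$ with $(\psi T)*\rho_r$, because $r|\nabla\Psi|\le C$. By \eqref{xray}, \eqref{scale} and \eqref{count},
\[
\Big|\int(\nabla\psi\cdot\Psi)\,\Pi(F)\Big|\le C\Big(\sqrt E+\frac m\lambda+\sqrt{nr}\,\sqrt{E/\lambda}\Big)\le C\Big(\sqrt E+\frac m\lambda\Big).
\]
By \eqref{close} we can replace $\Pi(F)$ with $\nabla u$ in this estimate. Finally, $\nabla\psi\cdot(\Psi-e_k)$ has integral zero. Taking $R$ from \eqref{rig} and using \eqref{count}, we get
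\[
\Big|\int\nabla\psi\cdot(\Psi-e_k)\,\nabla u\Big|=\Big|\int\nabla\psi\cdot(\Psi-e_k)\,(\nabla u-R)\Big|\le Cm^{\frac{q-1}{2q}}(\sqrt E+m).
\]
Since $m/\lambda\le C\vartheta(m)$, the proof is complete.
\end{proof}

\section{The cost of a hinge}\label{sec:hinge}

In this section we consider three densities: $W_1$ in all of space ($j=1$), $W_2$ in all of space ($j=2$), and the two-phase density $W$ ($j=0$). Let $\nu$ be a unit vector, with $\nu=e_1$ if $j=0$. Let $G_\nu$ be equal to $A^\pm$ for $\pm x\cdot\nu>0$, where the matrices $A^\pm$ lie in the corresponding wells. The energy of a flat wall is
\begin{equation}\label{phi}
\phi_j(A^-,A^+,\nu):=\inf\Big\{\liminf_{k\to\infty}\frac{E(u_k,D)}{\e_k}:\ \e_k\to0,\ u_k\in W^{1,p}(D;\T_{\e_k}),\ \nabla u_k\to G_\nu\text{ in }L^p\Big\}.
\end{equation}
The infimum is also taken over the unit cubes $D$ centred at the origin with two faces orthogonal to $\nu$. By rescaling and a diagonal argument $\phi_j$ is lower semicontinuous, hence Borel.

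A \emph{polycrystal} is a $BV_{loc}$ field $G$ with values in the wells, whose derivative is concentrated on the jump set $J_G$. Its energy is
\[
\Phi(G,U):=\int_{J_G\cap U}\phi(G^-,G^+,\nu)\,d\Ha^2 .
\]
In a pure phase $\phi=\phi_j$. For the two-phase density, $\phi$ is $\phi_1$, $\phi_0$ or $\phi_2$ according to whether $x_1<0$, $x_1=0$ or $x_1>0$. The hinge energy is
\begin{equation}\label{sigma}
\sigma_j(R^-,R^+):=\inf\big\{\Phi(G,\R\times S):\ G\text{ a polycrystal},\ G=R^\pm H^\pm\text{ for large }\pm x_1\big\},
\end{equation}
where $(H^-,H^+)=(H_j,H_j)$ for $j=1,2$, and $(H^-,H^+)=(I,H)$ for $j=0$.

\begin{proposition}\label{bounds}
We have $\phi_j\le C\omega(|A^+-A^-|)$ for all $j$. For $j=1,2$ the reverse inequality holds with a constant $c>0$, and
\[
c\,\omega(|R^+-R^-|)\le\sigma_j(R^-,R^+)\le C\omega(|R^+-R^-|).
\]
The functions $\sigma_j$ are continuous, $\sigma_1$ and $\sigma_2$ satisfy the triangle inequality, and
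\begin{equation}\label{triangle}
\sigma_0(R^-,R^+)\le\sigma_1(R^-,P^-)+\sigma_0(P^-,P^+)+\sigma_2(P^+,R^+).
\end{equation}
If $R-H\neq a\otimes e_1$ for all $R\in SO(3)$ and $a\in\R^3$, then $\min\sigma_0>0$.
\end{proposition}

\begin{proof}
Let $\theta:=|A^+-A^-|>0$. Apply Lemma \ref{cutoff} to $z=(A^+-A^-)x$, with $\varphi$ rising from $0$ to $1$ in the layer $\{-\e/\theta<x\cdot\nu<0\}$, and add $A^-x$. On any bounded open set this produces a map, which we call the \emph{simple wall}, whose gradient is $G_\nu$ outside the layer. Its energy is at most $C\theta\omega(\theta)$ times the volume of the part of the layer in that set. Hence $\phi_j\le C\omega(\theta)$. For $j=1,2$, Theorem \ref{logrig} with $\varphi=\partial_\nu\rho_{1/4}$ gives $\theta\le C\vartheta(\phi_j)$, and so $\phi_j\ge c\,\omega(\theta)$.

The upper bound on $\sigma_j$ follows by using one flat wall. The lower bound follows by slicing along $e_1$, since $\omega$ is subadditive. The triangle inequalities follow by placing polycrystals one after another, and they imply continuity. Finally, \eqref{mass} gives $\phi_0\ge c\sum_{\alpha=2,3}|(A^+-A^-)e_\alpha|$, which proves the last statement.
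\end{proof}

\begin{proposition}\label{bulklower}
Let $U=(-M,M)\times S$ and $\e\to0$, and suppose that $E(u_\e,U)\le C\e$. Then a subsequence of $\nabla u_\e$ converges in $L^p(U)$ to a polycrystal $G\in BV(U)$, and along it $\Phi(G,U)\le\liminf\e^{-1}E(u_\e,U)$.
\end{proposition}

\begin{proof}
We may assume that the measures $\e^{-1}E(u_\e,\cdot)$ converge weakly to a measure $\mu$. Let $U'$ be compactly contained in one phase. Applying \eqref{rig} on balls of radius comparable to a small $|y|\ge\e$ and summing, we find
\[
\int_{U'}|\nabla u_\e(x+y)-\nabla u_\e(x)|\,dx\le C(\sqrt\e+|y|),
\]
with $C$ independent of $U'$. Hence a subsequence of $\nabla u_\e$ converges in $L^1_{loc}$ of each phase to a field $G\in BV(U)$ with values in the wells. By (ii) the convergence holds in $L^p(U)$.

Theorem \ref{logrig}, rescaled to a ball inside one phase, gives
\[
r|\nabla(G*\rho_r)(x)|\le C\vartheta\big(r^{-2}\mu(\overline B_{2r}(x))\big).
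\]
Let $X$ be a compact subset of one phase, and suppose that $\mu(\overline B_{3r}(x))\le mr^2$ for all $x\in X$ and all $r\le r_0$. Integrating over the $r$-neighbourhood of $X$ and letting $r\to0$, we obtain $|DG|(X)\le C\mu(U)/\log(e+1/m)$. Thus $|DG|$ vanishes on the set where the two-dimensional density of $\mu$ is zero. The complement of this set is $\sigma$-finite for $\Ha^2$, so $DG$ is concentrated on $J_G$ \cite[Proposition 3.92]{AFP}.

At a point $x\in J_G$, rescaling and a diagonal argument show that $\liminf_{r\to0}r^{-2}\mu(x+r\overline D)\ge\phi(G^-,G^+,\nu)$, with $D$ as in \eqref{phi}. Since $J_G$ is rectifiable, it follows that $\mu\ge\Phi(G,\cdot)$.
\end{proof}

\begin{proposition}\label{hingeupper}
Given $j$, $R^\pm$ and $\eta>0$, there is $M$ with the following property. For all small $\e$ there are maps $u_\e:\R\times S\to\T_\e$ with $\nabla u_\e=R^\pm H^\pm$ for $\pm x_1>M$, and
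\[
\limsup_{\e\to0}\e^{-1}E(u_\e,\R\times S)\le\sigma_j(R^-,R^+)+\eta .
\]
\end{proposition}

\begin{proof}
Let $\F(G,V)$ be the infimum of $\limsup_{\e\to0}\e^{-1}E(u_\e,V)$ over all families with $\nabla u_\e\to G$ in $L^p(V)$. It is lower semicontinuous in $G$. Lemma \ref{glue}, with $\e\to0$ and then $N\to\infty$, shows that
\begin{equation}\label{subadd}
\F(G,V)\le\sum_i\F(G,V_i)\quad\text{if finitely many open sets $V_i$ cover }\overline V .
\end{equation}

\emph{Step 1: a flat wall.} We claim that $\F(G_\nu,D^*)\le\phi_j(A^-,A^+,\nu)$ for every cube $D^*$ as in \eqref{phi}. Take $D$ and $(\e_k,u_k)$ almost optimal in \eqref{phi}, and fix $k$ and $\delta>0$. Tile the plane $\nu^\perp$ with translates of $rD$, where $r:=\e/\e_k$, and put a translate of $ru_k(\cdot/r)$ in each of them. Use the simple wall outside the concentric cubes of side $(1-2\delta)r$. Its energy in $D^*$ is at most $(C\delta+o(1))\e$ when $k$ is large.

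Join the two maps by Lemma \ref{glue}, with $d=\delta r/2$. As $\e\to0$, the gradients converge to $G_\nu$ and the energy divided by $\e$ is at most
\[
\frac{E(u_k,D)}{\e_k}+C\delta+\frac{C}{\delta}\Big(N\|\nabla u_k-G_\nu\|_{L^p(D)}^p+\frac{N\e_k}{\theta}+N^{1-p}\Big),
\]
where $\theta=|A^+-A^-|$. Let $k\to\infty$, then $N\to\infty$, then $\delta\to0$.

\emph{Step 2: a rough bound.} Let $G$ be a polycrystal in $V^+\Supset V$, and put $\mathfrak m:=\omega(|G^+-G^-|)\,\Ha^2\llcorner J_G$. We claim that $\F(G,V)\le C\mathfrak m(V^+)$.

First let $G$ be constant on the cells of a grid $r\Z^3$. Cover $\overline V$ by the open cells, by boxes around compact parts of the faces, and by a thin neighbourhood of the edges. On the boxes use the simple wall. Near the edges, use Lemma \ref{cutoff} to cut off each affine map to $0$ within distance $2\e$ of the faces. This costs $C\e$ times an arbitrarily small area. So the claim follows from \eqref{subadd}.

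In general, let $G_r$ be equal to $G(r(i+y))$ on the cell $r(i+(0,1)^3)$, where $y\in(0,1)^3$. On average over $y$, $G_r\to G$ in $L^1$ near $\overline V$, and the mass there of the measure associated with $G_r$ is at most
\[
\sum_{k=1}^3\frac1r\int\omega\big(|G(x+re_k)-G(x)|\big)\,dx\le3\,\mathfrak m(V^+).
\]
Here we have used slicing and the subadditivity of $\omega$. Choose a suitable $y$ for each $r$, and let $r\to0$.

\emph{Step 3: a general polycrystal.} Take $G$ almost optimal in \eqref{sigma}. Since $S$ is convex, after a slight dilation we may assume that $G$ is defined on a strictly wider cylinder $U^+$ and is still almost optimal there. By Proposition \ref{bounds}, $\mathfrak m(U^+)<\infty$.

Fix $\delta>0$. At $\mathfrak m$-almost every $x_i$ the blow-up of $G$ is a flat wall $G_i$, and the blow-up of $\mathfrak m$ is a positive multiple of the area measure on its plane. Let $D_i$ be a small cube of side $r_i$, centred at $x_i$, with two faces parallel to this plane. For small $r_i$ it meets $\{x_1=0\}$ only if its centre lies there, and:
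\begin{itemize}
\item[(a)] $r_i^2\phi(G^-(x_i),G^+(x_i),\nu(x_i))\le\Phi(G,D_i)+\delta\,\mathfrak m(D_i)$;
\item[(b)] the part of $D_i$ within distance $3\delta r_i$ of $\partial D_i$ has $\mathfrak m$-measure at most $C\delta\,\mathfrak m(D_i)$;
\item[(c)] $r_i^2\delta^{-1}\big(N_i\fint_{D_i}|G-G_i|^p+N_i^{1-p}\big)\le\delta\,\mathfrak m(D_i)$.
\end{itemize}
In (c) we choose first $N_i$ large and then $r_i$ small. By Morse's covering theorem, finitely many disjoint closed cubes of this kind cover $U^+$ up to a set of $\mathfrak m$-measure $\delta$.

Use Step 1 in each cube. Use Step 2 outside the cubes obtained by removing a margin of width $2\delta r_i$; by (b) this costs at most $C\delta(1+\mathfrak m(U^+))$. Join the maps by Lemma \ref{glue}, with $d=\delta r_i$ and $N=N_i$. By (a) and (c), the upper limit of the energy divided by $\e$, on any bounded part of $\R\times S$, is at most $\Phi(G,U^+)+C\delta(1+\mathfrak m(U^+))$. Outside the cubes the gradients converge to $G$. Two further applications of Lemma \ref{glue} make the maps affine for large $|x_1|$, at an arbitrarily small cost.
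\end{proof}

\section{Compactness and lower bound}

We divide the rescaled rod into the segments $\Sigma_i:=(i,i+1)\times S$, $i\in\Z$. Fix $\pi_0\in C_c^\infty(\Sigma_0)$ with integral one, and put $\pi_i:=\pi_0(\cdot-ie_1)$. If $\Sigma_i$ lies in phase $j$, its \emph{frame} $R_i$ is a rotation nearest to $(\int\pi_i\nabla u)H_j^{-1}$. For $i\ne-1$ let $E_i:=E(u,\Sigma_i\cup\Sigma_{i+1})$. Theorem \ref{logrig} gives
\[
|R_{i+1}-R_i|\le C\big(\sqrt{E_i}+\vartheta(E_i/\e)\big).
\]
Indeed, for small $E_i/\e$ both averages are close to the well by \eqref{rig}, and otherwise the estimate is trivial. Call $i$ \emph{elastic} if $\vartheta(E_i/\e)\le\sqrt{E_i}$, and \emph{plastic} otherwise. Then
\begin{equation}\label{incr}
|R_{i+1}-R_i|\le\begin{cases}C\sqrt{E_i}&\text{if $i$ is elastic},\\ C\vartheta(E_i/\e)&\text{if $i$ is plastic.}\end{cases}
\end{equation}
For $I\subset(-L,L)$ we abbreviate $E(u_h,(I/h)\times S)$ to $E^h(I)$.

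\begin{theorem}\label{lower}
Let $h^2/b\to\beta\in(0,\infty]$ and $\Eh(y_h)\le Cb$. Then there is a subsequence with $y_h\to R\in SBV((-L,L);SO(3))$, and along every such subsequence
\[
\liminf_{h\to0}b^{-1}\Eh(y_h)\ge\beta\,\B(R)+\Pl(R).
\]
\end{theorem}

\begin{proof}
We have $\e\le Ch$ and $E^h((-L,L))\le C\e$. Compactness follows from Proposition \ref{bending} below, applied to the two halves of the rod. We may assume that the measures $\e^{-1}E^h$ converge weakly to a measure $\mu$, whose mass is the lower limit in question. The same proposition, applied to subintervals, shows that $\mu\ge\beta Q_j(R^TR')\,dt$ if $\beta<\infty$, and that $R'=0$ if $\beta=\infty$. It remains to prove that
\begin{equation}\label{atom}
\mu(\{t_0\})\ge\sigma_j(R(t_0^-),R(t_0^+))
\end{equation}
when $t_0=0$ or $t_0$ is a jump point, with the appropriate $j$.

Choose $d_h\to0$ so slowly that the following hold: $d_h/h\to\infty$; the frames at $(t_0\pm d_h)/h$ converge to $R(t_0^\pm)$; and the energies of the intervals with centre $t_0$ and radii $d_h/2$ and $2d_h$, divided by $\e$, both tend to $\mu(\{t_0\})$. Consider the indices $i\ne-1$ with $|hi-t_0|<d_h$. By \eqref{incr} and the Cauchy--Schwarz inequality, the elastic increments among them add up to at most $C\sqrt{d_h}$.

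Order these indices so that $E_{i_1}\ge E_{i_2}\ge\dots$. Along a subsequence, $E_{i_n}/\e\to a_n$ with $\sum a_n<\infty$, and all the $i_n$ and $i_n-i_{n'}$ converge in $\Z\cup\{\pm\infty\}$. Fix $k$. Take the indices $i_n$ with $n\le k$ and $a_n>0$, together with the index $0$ if $t_0=0$. Group them into clusters, two indices being in the same cluster if their distance stays bounded. By the choice of $d_h$, the clusters lie in the inner half of the window, up to a bounded number of segments.

Let $c_h$ be an index in a cluster, with $c_h=0$ for the cluster at the interface. By Proposition \ref{bulklower}, $\nabla u_h(\cdot+c_he_1)$ converges locally, along a subsequence, to a polycrystal $G$ on $\R\times S$. The energies of these polycrystals add up to at most $\mu(\{t_0\})$. By Proposition \ref{bounds}, $G$ has finite total variation. Hence its traces $G(x_1,\cdot)$ converge in $L^1(S)$ to constants $P^\pm H^\pm$ as $x_1\to\pm\infty$. Replacing $G$ by these constants for $\pm x_1>M$ adds an energy that tends to $0$ as $M\to\infty$. Therefore
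\[
\sigma(P^-,P^+)\le\Phi(G,\R\times S),
\]
where $\sigma$ is the $\sigma_j$ that corresponds to the position of the cluster. Choose $M_h\to\infty$ so slowly that $R_{c_h\pm M_h}\to P^\pm$ for each cluster, and that the intervals $[c_h-M_h,c_h+M_h]$ are disjoint and lie in the window.

These intervals leave at most $k+2$ gaps. Let $k'>k$. If $n>k'$, then $E_{i_n}\le C\e/k'$. So by \eqref{incr} the plastic increments with $n>k'$ add up to at most $C/\log k'$. By subadditivity, in the limit $h\to0$ the sum over the gaps of $\omega(|\text{change of frame}|)$ is at most
\[
C\sum_{n>k}a_n+(k+2)\,\omega(C/\log k').
\]
Let $k'\to\infty$. The triangle inequalities and the upper bounds in Proposition \ref{bounds} give
\[
\sigma_j(R(t_0^-),R(t_0^+))\le\mu(\{t_0\})+C\sum_{n>k}a_n .
\]
Letting $k\to\infty$, we obtain \eqref{atom}.
\end{proof}

\begin{proposition}\label{bending}
Let $I$ be an interval in phase $j$, let $0<\e=\e_h\le1$, and suppose that $E^h(I)\le C\min\{h,\e\}$. Along a subsequence, $F_h\to RH_j$ in $L^p(I\times S)$ with $R\in SBV(I;SO(3))$, the frame at $t/h$ converges to $R(t)$ for almost every $t$, and
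\[
\int_I|R'|^2\le C\liminf\frac{E^h(I)}h,\qquad \sum_{t\in I}|R(t^+)-R(t^-)|\le C\liminf\frac{E^h(I)}\e .
\]
If $\e\ge ch$, then also $\int_IQ_j(R^TR')\le\liminf E^h(I)/h$.
\end{proposition}

\begin{proof}
Define $R^h$ on $I$ by $R^h(h(i+\frac12))=R_i$. Between two consecutive such points, let $R^h$ be affine if $i$ is elastic, and piecewise constant with one jump at the midpoint if $i$ is plastic. Extend it by constants to the ends of $I$. By \eqref{incr},
\[
\int_I|(R^h)'|^2\le CE^h(I)/h,\qquad \sum_t\omega(|R^h(t^+)-R^h(t^-)|)\le CE^h(I)/\e .
\]
Since $\omega(t)/t\to\infty$ as $t\to0$, Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} applies. Along a subsequence, $R^h\to R\in SBV$ in $L^1$ and almost everywhere, and $(R^h)'\rightharpoonup R'$ in $L^2$. The two bounds follow. By \eqref{rig}, the $L^1$ norm of $F_h-R^hH_j$ on a compact subset of $I\times S$ is at most $Ch\sum_i(\sqrt{E_i}+E_i/\e)$, which tends to $0$. By (ii), $F_h\to RH_j$ in $L^p$.

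Now let $\e\ge ch$, and fix an integer $\ell\ge1$. Consider the blocks $\Sigma_i\cup\dots\cup\Sigma_{i+\ell}$ with $i$ in one residue class modulo $\ell$. We choose the class so that the segments counted twice carry at most the fraction $1/\ell$ of the energy. Call a block \emph{regular} if its energy is at most $N_h\e^2$. Since $E^h(I)\to0$, we can let $N_h\to\infty$ so slowly that Lemma \ref{block} below applies to every regular block. We can also arrange that all increments in a regular block are elastic, because $E_i\le N\e^2$ implies $\vartheta(E_i/\e)\le\vartheta(\sqrt{NE_i})$.

In the variable $t$, the other blocks have total length at most $C\ell h^2/(N_h\e^2)$, which tends to $0$. Put $\kappa^h:=(h\ell)^{-1}\skw(R_i^TR_{i+\ell})$ for $h(i+\frac12)<t<h(i+\ell+\frac12)$ if the block starting at $i$ is regular, and $\kappa^h:=0$ elsewhere. Lemma \ref{block} gives
\[
\int_IQ_j(\kappa^h)\le\Big(1+\frac{C_0}{\sqrt\ell}\Big)^2\Big(1+\frac1\ell\Big)\frac{E^h(I)}h .
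\]
On a regular block, the integral of $\kappa^h-(R^h)^T(R^h)'$ is at most $C(\ell)$ times the energy of the block. Hence $\kappa^h\rightharpoonup R^TR'$ in $L^2$. Let $h\to0$ and then $\ell\to\infty$.
\end{proof}

The last lemma of this section says that dislocations cannot relax a strain of the order of the Burgers vector.

\begin{lemma}\label{block}
There is $C_0$ such that, for all $\ell$ and $N$, the following holds with some $E_0(N,\ell)>0$. Let $0<\e\le1$, and suppose that $\Sigma_i,\dots,\Sigma_{i+\ell}$ lie in phase $j$ and have total energy $E\le\min\{E_0,N\e^2\}$. Then
\[
Q_j\big(\skw(R_i^TR_{i+\ell})\big)^{1/2}\le(\sqrt\ell+C_0)\sqrt E .
\]
\end{lemma}

\begin{proof}
We take $j=1$ and $i=0$, and put $U:=(0,\ell+1)\times S$. Suppose that the estimate fails for a sequence $(\e_k,u_k)$ whose energies $\tau_k^2$ tend to $0$ and satisfy $\tau_k^2\le N\e_k^2$. By \eqref{rig} we have $\tau_k>0$, and $Z_k:=(R_0^T\nabla u_k-I)/\tau_k$ is bounded in $L^q_{loc}(U)$. We may assume that $Z_k\rightharpoonup Z$ and that $R_0\to\bar R$. Then
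\[
\tau_k^{-1}\skw(R_0^TR_\ell)\to\kappa:=\skw\int(\pi_\ell-\pi_0)Z .
\]
On the set $\{|Z_k|\le\tau_k^{-1/4}\}$, whose complement has vanishing measure, $\tau_k^{-1}((\nabla u_k^T\nabla u_k)^{1/2}-I)-\sym Z_k$ tends to $0$ uniformly. So (i)--(iii) give $\int_U\mathcal Q_1(Z)\le1$, and in particular $\sym Z\in L^2$.

We claim that $\mu:=\curl Z$ vanishes. By \eqref{mass}, the $L^1_{loc}$ norm of $\curl(Z_k*\rho_{c\e_k})$ is at most $C(c)\tau_k/\e_k$ for every small $c$. This proves the claim if $\tau_k/\e_k\to0$. Otherwise we may assume that $\e_k/\tau_k\to\e_*\in(0,\infty)$. Then $\e_k\to0$ and $\mu$ is a Radon measure. Apply Rellich's theorem to the maps $e^{2\pi i\xi\cdot(u_k-R_0x)/\e_k}$, with $\xi$ in the dual lattice. It shows that $\bar RZ$ is the gradient of a map in $W^{1,q}_{loc}(U;\T_{\e_*})$.

If the Jacobian of a circle-valued $W^{1,1}$ map is a measure, it is an integer multiplicity rectifiable current \cite{JS,ABO}. Hence $\mu=\mathbf b\otimes\mathbf t\,\Ha^1\llcorner\Gamma$, with $\Gamma$ countably rectifiable and $\mathbf t$ tangent to $\Gamma$. The gradient of the axial vector of a skew-symmetric field is an invertible linear function $\mathcal N$ of the curl of that field. Therefore
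\[
\curl\mathcal N(\mu)=\curl\mathcal N(\curl\sym Z).
\]
At $\Ha^1$-almost every $x\in\Gamma$ we have $r^{-1}\int_{B_r(x)}|\sym Z|^2\to0$. Rescale $Z$ as $rZ(x+r\,\cdot)$ and let $r\to0$. We find that the measure $\mathcal N(\mathbf b\otimes\mathbf t)\,\Ha^1\llcorner\R\mathbf t$ is curl free. This forces $\mathbf b(x)=0$, and the claim is proved.

Thus $Z=\nabla v$, and $v\in H^1(U;\R^3)$ by Korn's inequality. Let $\chi(x_1):=\min\{x_1,1,\ell+1-x_1\}$, so that $\int\chi=\ell$, and put $\bar Z(x'):=\int\chi\nabla v\,dx_1$. By Jensen's inequality, $\int_S\mathcal Q_1(\bar Z)\le\ell$. The last two columns of $\bar Z$ form a gradient in $x'$. By Korn's inequality in $\Sigma_0$ and in $\Sigma_\ell$, the first column is
\[
\int_\ell^{\ell+1}v\,dx_1-\int_0^1v\,dx_1=c+\kappa(0,x')+f(x'),\qquad \|f\|_{L^2(S)}\le C,
\]
with $c\in\R^3$ and with $C$ independent of $\ell$ and $N$. By \eqref{Q}, $Q_1(\kappa)^{1/2}\le\sqrt\ell+C$. This is a contradiction if $C_0>C$.
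\end{proof}

\section{Upper bound}

\begin{theorem}\label{upper}
Let $h^2/b\to\beta\in(0,\infty]$, and let $R\in SBV((-L,L);SO(3))$. There is a sequence $y_h\to R$ with
\[
\limsup_{h\to0}b^{-1}\Eh(y_h)\le\beta\,\B(R)+\Pl(R).
\]
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. We first reduce to the case in which $R$ has finitely many jumps and $\kappa:=R^TR'$ is smooth and vanishes near $0$, near $\pm L$ and near the jumps.

Let $\kappa_n\to\kappa$ in $L^2$, where $\kappa_n$ is smooth and vanishes near $0$, near $\pm L$ and near the $n$ largest jumps. If $\beta=\infty$, take $\kappa_n=0$. Define $R_n$ by $R_n(0^\pm)=R(0^\pm)$ and $R_n'=R_n\kappa_n$. At the $n$ largest jumps away from $0$ we give it the same relative rotation $R(t^-)^TR(t^+)$ as $R$, and we allow no other jumps. The total variation of $R_nR^T$ tends to $0$, so $R_n\to R$ uniformly. By Proposition \ref{bounds} and dominated convergence, $\Pl(R_n)\to\Pl(R)$. Also $\B(R_n)\to\B(R)$. A diagonal argument completes the reduction.

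On each interval between consecutive jumps, with $0$ counted as a jump, we use the ansatz of \cite{MM03}:
\begin{equation}\label{ansatz}
y_h(t,hx'):=\int^tR(s)\big(H_je_1+hc(s)\big)\,ds+hR(t)H_j(0,x')+h^2R(t)\psi(t,x').
\end{equation}
Here $c$ and $\psi$ are smooth, depend linearly on $\kappa(t)$, and are almost optimal in \eqref{Q}. Then
\[
R^T\nabla y_h=H_j+h\big(c+\kappa H_j(0,x')\,\big|\,\partial_2\psi\,\big|\,\partial_3\psi\big)+O(h^2).
\]
So the upper limit of $h^{-2}\Eh$ on these intervals is arbitrarily close to $\B(R)$, and the energy is zero if $\kappa=0$.

Near each jump $t_0$ the ansatz is affine on both sides. In the region $|t-t_0|<Mh$ we insert $hu_\e((\cdot-t_0e_1)/h)$, with $u_\e$ from Proposition \ref{hingeupper}. The additive constants are chosen from left to right, so that the pieces agree in $\T_b$. The hinge contributes at most $\sigma_j(R(t_0^-),R(t_0^+))+\eta+o(1)$ to $b^{-1}\Eh$. By (ii), the $L^p$ norm of $F_h$ in the hinge regions tends to $0$, so $y_h\to R$. A last diagonal argument gives the result.
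\end{proof}

Theorems \ref{lower} and \ref{upper} together give the main result.

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)}, and let $h^2/b\to\beta\in(0,\infty]$. Then every sequence with $\Eh(y_h)\le Cb$ has a subsequence for which $F_h$ converges in $L^p(\Omega)$. The functionals $b^{-1}\Eh$ $\Gamma$-converge to $\beta\,\B+\Pl$ on $SBV((-L,L);SO(3))$, and to $+\infty$ on all other limits.
\end{theorem}

\begin{remark}\label{single}\rm
Let $W_1=W_2$, $H=I$ and $h^2\ll b\le h$. Proposition \ref{bending}, applied to the whole rod, and the ansatz \eqref{ansatz} show that $h^{-2}\Eh$ $\Gamma$-converges to $\B$ on $H^1((-L,L);SO(3))$. Thus $b\sim h^2$ is exactly the threshold at which dislocations enter the bending theory.
\end{remark}

\section{Rods of atomic thickness}

We now take $b=h$, that is, $\e=1$. For $M>0$ put
\[
\gamma_M(R^-,R^+):=\inf\big\{E(u,\R\times S):\ \nabla u=R^-\text{ for }x_1<-M,\ \nabla u=R^+H\text{ for }x_1>M\big\},
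\]
where $u\in W^{1,p}_{loc}(\R\times S;\T_1)$. Let $\gamma$ be the infimum of $\gamma_M(R^-,R^+)$ over $M$ and $R^\pm$. This is the transition cost of \cite{MP}, minimized also over the dislocations. Since a rod can be bent slowly at little cost, $\gamma_M(R^-,R^+)$ tends to $\gamma$ for every pair. The optimal kinks are singled out by the rate:
\[
\K:=\Big\{(R^-,R^+):\ \lim_{M\to\infty}M\big(\gamma_M(R^-,R^+)-\gamma\big)=0\Big\}.
\]

\begin{theorem}\label{atomic}
Assume {\rm(i)--(iii)} and $b=h$. The set $\K$ is nonempty and compact, and $\gamma_M-\gamma\le Ce^{-cM}$ on $\K$ for $M\ge1$. Every sequence with $\Eh(y_h)\le h\gamma+Ch^2$ has a subsequence for which $F_h$ converges in $L^p(\Omega)$. The $\Gamma$-limit of $h^{-2}(\Eh-h\gamma)$ equals $\B(R)$ if $R$ is of class $H^1$ on $(-L,0)$ and on $(0,L)$ and $(R(0^-),R(0^+))\in\K$. It equals $+\infty$ otherwise.
\end{theorem}

\begin{proof}
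\emph{Step 1: cutting the rod.} Let $i\ge0$ and $e:=E(u,\Sigma_i)$. We claim that $u$ can be modified for $x_1>i$ so that its gradient is $R_iH$ for $x_1>i+1$ and its energy in $\Sigma_i$ is at most $Ce$. Let $\varphi(x_1)$ decrease from $1$ to $0$ inside $(i,i+1)$.

If $e\ge c$, apply Lemma \ref{cutoff} to $u-R_iHx$; the cost is at most $C(1+e)\le Ce$. If $e<c$, take $w$ from Lemma \ref{trunc}. By Theorem \ref{known} there is an affine map $a$ with gradient $R_iH$ and $\|w-a\|_{H^1(\Sigma_i)}^2\le Ce$. Apply Lemma \ref{cutoff} to $z:=u-w$, which vanishes outside a set of measure $Ce$. This gives $\int g_p(|\nabla\tilde z|)\le Ce$, and $\varphi w+(1-\varphi)a+\tilde z$ is the required map.

The same construction works on the left of the interface. Moreover, by linear interpolation, changing the final frame by $\theta$ over one more segment costs at most $C\theta^2$.

\emph{Step 2: a Saint-Venant estimate.} Suppose that the total energy of $u_h$ is at most $\gamma+Ah$, where $A>0$ is fixed and $Ah\le1$. Let $T_n$ be the energy of $u_h$ in $\{|x_1|>n\}$. Cutting in $\Sigma_n$ and $\Sigma_{-n-1}$, we obtain a competitor for $\gamma$. Hence $T_n\le C(T_n-T_{n+1})+Ah$. By iteration,
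\begin{equation}\label{sv}
T_n\le Ce^{-cn}+Ah\qquad\text{for }n\le L/h,
\end{equation}
with $c$ and $C$ independent of $A$. Proposition \ref{bending} now applies on every interval at positive distance from $0$, with bounds independent of the interval. Thus, along a subsequence, $y_h\to R$, where $R$ is of class $H^1$ on each half of the rod.

Since $\e=1$, \eqref{incr} gives $|R_{i+1}-R_i|\le C\sqrt{E_i}$ for all $i\ne-1$. Summing over dyadic ranges of indices and using \eqref{sv}, we find
\[
\sum_{n\le i\le d/h}|R_{i+1}-R_i|\le Ce^{-cn}+C\sqrt{Ad}.
\]
Letting $h\to0$ and then $d\to0$, we get $\limsup_h|R_n-R(0^+)|\le Ce^{-cn}$. The same holds on the left. Cut $u_h$ in $\Sigma_n$ and $\Sigma_{-n-1}$, change the final frames to $R(0^\pm)$, and let $h\to0$. This gives
\begin{equation}\label{exp}
\gamma_{n+2}(R(0^-),R(0^+))\le\gamma+Ce^{-cn}.
\end{equation}
In particular $(R(0^-),R(0^+))\in\K$.

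\emph{Step 3: lower bound.} Fix $d>0$. By \eqref{sv} there is $n\in(d/(2h),d/h)$ with $T_n-T_{n+1}\le C(A)h^2/d$. Cutting there shows that the energy in $\{|x_1|<n\}$ is at least $\gamma-o(h)$. Hence
\[
h^{-2}\big(\Eh(y_h)-h\gamma\big)\ge T_n/h-o(1).
\]
By Proposition \ref{bending}, the lower limit of the right-hand side is at least the bending energy of $R$ in $\{|t|>d\}$. Let $d\to0$.

\emph{Step 4: upper bound.} Let $(R(0^-),R(0^+))\in\K$. As in the proof of Theorem \ref{upper}, we may assume that $R^TR'$ is smooth and vanishes on some interval $(-2d,2d)$, without changing $R(0^\pm)$. Use \eqref{ansatz} for $|t|>d$. For $|t|<d$ use a competitor for $\gamma_{d/h}(R(0^-),R(0^+))$ whose energy is $\gamma+o(h)$; it exists by the definition of $\K$. By Step 2, the limit of this sequence is of class $H^1$ on each half and has traces in $\K$. By Step 3 it has zero bending energy in $(-d,d)$, because the lower bound can be localized to this interval. Hence the limit is $R$, and the upper bound follows.

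Finally, Step 2 applied to almost minimizers for $\gamma$ shows that $\K$ is nonempty. By Step 4, every element of $\K$ arises as in Step 2, so it satisfies \eqref{exp} with the same constants. By the last statement of Step 1, this bound passes to limits, after replacing $n+2$ by $n+3$. Hence $\K$ is closed.
\end{proof}

\end{document}
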